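\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Minimality and formality]{Minimality, formality and Poincar\'e polynomials of abelian Lie group arrangements}
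\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu, Tran and Yoshinaga expressed the Poincar\'e polynomial of the complement of an arrangement over a non-compact abelian Lie group $G$ through the $G$-Tutte polynomial. We show that their formula counts the critical points of a proper Morse function, even when the subgroups are replaced by arbitrary cosets. Hence all these complements are minimal. This includes every toric arrangement, complexified or not. We also prove that all of them are formal.

When $G$ is a compact torus, we give a convolution formula for the Poincar\'e polynomial which separates the $G$-multiplicities from the linear algebra of the arrangement.

Finally, for connected $G$, we show that minimality, formality, and determination of the Betti numbers by the $G$-Tutte polynomial each hold for all arrangements exactly when $G$ is non-compact or has dimension at most one.
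\end{abstract}

\keywords{Abelian arrangement, toric arrangement, $G$-Tutte polynomial, minimality, formality}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The complement of a complex hyperplane arrangement has three basic properties. Its Betti numbers can be read off from the Tutte polynomial (\cite{os}). It is \emph{minimal}, that is, homotopy equivalent to a CW-complex with exactly $b_k$ cells in each dimension $k$ (\cite{dp, ran}; see \cite{adi} for real subspace arrangements). It is also \emph{formal}, so that its cohomology ring determines its rational homotopy type (\cite{bri}).

For toric arrangements, the Betti numbers are given by the arithmetic Tutte polynomial (\cite{dcp, moci}), and formality was proved in general by Dupont \cite{dup-pur}. Minimality was proved by d'Antonio and Delucchi \cite{dad} for complexified arrangements. Beyond that case we know only of the work of Saini \cite{saini}, which treats a class of complements diffeomorphic to complexified ones.

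Liu, Tran and Yoshinaga \cite{lty} placed both theories in one framework. A list $\A$ in a finitely generated abelian group $\Gamma$ of rank $r$, together with a group
\[
G=F\times (S^1)^p\times\R^q \qquad (F\text{ finite abelian},\ g=p+q),
\]
defines an arrangement in $\Hom(\Gamma,G)$. They proved that for $q>0$ the complement $\M$ has torsion-free homology and that
\begin{equation}
\label{eq:lty}
P_{\M}(t)=(-t^{g-1})^{r}\,\chi_{\A}^G\Bigl(-\frac{P_G(t)}{t^{g-1}}\Bigr),
\end{equation}
where $\chi^G_\A$ is a specialization of their $G$-Tutte polynomial $T_\A^G$. Bazzocchi, Pagaria and Pismataro \cite{bpp} extended the formula to arrangements of cosets and computed the cohomology ring. Bibby and Ramsey \cite{br} recently described this ring through the Orlik--Solomon algebra of the poset of layers. These results concern cohomology. Apart from the cases above, formality is known for $G=\C^k$ (\cite{fy}) and for the braid arrangement over $\R^q$ (\cite{lv}).

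For compact $G$ the formula \eqref{eq:lty} fails. There are complexes which compute the cohomology (\cite{bibby, dup-os, br, gz}), but Pagaria \cite{pag} found two arrangements over $(S^1)^2$ with the same Tutte polynomial and different Betti numbers.

In this paper we lift \eqref{eq:lty} from homology to homotopy type, and then determine what remains true for compact groups. Arbitrary cosets are allowed in (I)--(III).
\begin{itemize}
\item[(I)] If $q>0$, then $\M$ carries a proper Morse function whose critical points, counted by index, are given by the right-hand side of \eqref{eq:lty}, or by its extension \eqref{eq:Pi} to cosets. In particular $\M$ is minimal (Theorem \ref{thm:morse}).
\item[(II)] If $q>0$, then $\M$ is formal (Theorem \ref{thm:formal}).
\item[(III)] If $G=(S^1)^p$, then (Theorem \ref{thm:conv}, stated here for subgroups)
\[
P_\M(t)=\sum_{K\text{ flat}}T^G_{\A_K}(0,0)\,t^{(p-1)r_K}R_K(t),
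\]
where $R_K$ depends only on $p$ and on the real vector configuration obtained by contracting $K$.
\item[(IV)] For connected $G$, each of the three properties in the first paragraph holds for all $\A$ if and only if $G$ is non-compact or $\dim G\le 1$ (Theorem \ref{thm:class}).
\end{itemize}
We do not obtain a closed expression for $R_K$. It is the Poincar\'e polynomial of an explicit complex of exterior algebras, and we show that it is not a matroid invariant (Remark \ref{rem:conic}).

Both (I) and (II) use one real line in $G$. For (I), distinct intersections can be separated along this line, which allows a single function to be perfect on all of them at once. For (II), the line can be paired with any other coordinate of $G$ to form $\C^\times$ or $\C$. Each pairing gives a weight grading, and together these gradings recover the cohomological degree.

The sections are arranged as follows.

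\S\ref{sec:background} fixes notation and recalls the Mayer--Vietoris complex of an arrangement.

In \S\ref{sec:morse} we construct the Morse function. It is a perturbed distance function, as in Goresky--MacPherson \cite{gm}, plus a small logarithmic potential. Its local analysis rests on the correspondence between critical points and chambers due to Varchenko \cite{var}.

In \S\ref{sec:formal} we prove formality, using Sullivan's criterion by grading automorphisms \cite{sul}. Splitting off a complex factor to produce such automorphisms is in the spirit of the work of Boavida de Brito and Horel \cite{bh} on little disks.

\S\ref{sec:compact} contains the convolution formula for compact groups.

In \S\ref{sec:examples} we give three examples for each torus of dimension at least two, and deduce (IV).

\medskip
\noindent
\emph{Conventions}: Cohomology has real coefficients unless stated otherwise. A Morse function is \emph{perfect} if it is proper, bounded below, and has exactly $b_k$ critical points of index $k$ for every $k$. Its \emph{Morse polynomial} is $\sum_z t^{\operatorname{ind}z}$, summed over the critical points. A space is formal if each of its components is formal over $\Q$.

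\section{Background}
\label{sec:background}

This section collects the definitions and the classical facts that we need.

\subsection{Arrangements and $G$-Tutte polynomials}

Let $G$ and $\Gamma$ be as above, with $G$ written additively. Let $\A=(\alpha_i)_{i\in E}$ be a finite list in $\Gamma$, and let $\bm c=(c_i)\in G^E$. Put $X=\Hom(\Gamma,G)$, write $\alpha(z)$ for the value of $z\in X$ on $\alpha\in\Gamma$, and set
\[
H_i=\{z\in X\mid \alpha_i(z)=c_i\},\qquad H_S=\bigcap_{i\in S}H_i,\qquad \M=X\sm\bigcup_{i\in E}H_i .
\]
For $\bm c=0$ this is the space $\M(\A;\Gamma,G)$ of \cite{lty}. Taking $G=\C^\times$ and $\Gamma=\Z^r$ gives all toric arrangements. The complexified ones are those with every $c_i\in S^1$.

For $S\subset E$, let $\A_S=(\alpha_i)_{i\in S}$, let $\langle S\rangle$ be the subgroup it generates, and let $r_S$ be the rank of $\langle S\rangle$. The words flat, loop, coloop and independent refer to this rank function, and $\overline S$ is the smallest flat containing $S$. With $m(S;G)=\#\Hom((\Gamma/\langle S\rangle)_{\tor},G)$, the polynomials of \cite{lty} are
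\begin{align*}
T^G_\A(x,y)&=\sum_{S\subset E}m(S;G)(x-1)^{r_E-r_S}(y-1)^{\#S-r_S},\\
\chi^G_\A(t)&=\sum_{S\subset E}(-1)^{\#S}m(S;G)\,t^{r-r_S}.
\end{align*}
Let $\nu(S)$ be the number of components of $H_S$, and define
\begin{equation}
\label{eq:Pi}
\Pi(t)=\sum_{S\subset E}(-1)^{\#S-r_S}\,\nu(S)\,t^{(g-1)r_S}(1+t)^{p(r-r_S)}.
\end{equation}
If $H_S\neq\emptyset$, it is a coset of $\Hom(\Gamma/\langle S\rangle,G)$, so $\nu(S)=m(S;G)(\#F)^{r-r_S}$. Since $P_G(t)=\#F\cdot(1+t)^p$, for $\bm c=0$ the polynomial $\Pi(t)$ is the right-hand side of \eqref{eq:lty}.

\subsection{Layers}
\label{subsec:layers}

Call the arrangement \emph{reduced} if $G$ is connected, $\Gamma=\Z^r$, and all $\alpha_i\neq0$. In general, a component $X_0$ of $X$ is a coset of $(G^\circ)^r$, where $G^\circ$ is the identity component. If $X_0\subset H_i$ for some $i$, then $\alpha_i$ is a loop, $X_0$ misses $\M$, and the contributions of $X_0$ to the terms $S$ and $S\cup\{i\}$ of \eqref{eq:Pi} cancel. Otherwise the $H_i$ which meet $X_0$ form a reduced arrangement in it. Thus $\M$ is a finite disjoint union of complements of reduced arrangements, and $\Pi$ is the sum of their polynomials.

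Suppose the arrangement is reduced. A \emph{layer} $W$ is a component of some $H_S$, including $H_\emptyset=X$. Put $E_W=\{i\mid W\subset H_i\}$ and $r_W=r_{E_W}$. Then $W$ is a component of $H_S$ exactly when $S\subset E_W$ and $r_S=r_W$. Setting $\mu(W)=\sum(-1)^{\#S}$, summed over these $S$, we get
\begin{equation}
\label{eq:Pilayers}
\Pi(t)=\sum_W(-1)^{r_W}\mu(W)\,t^{(g-1)r_W}(1+t)^{p(r-r_W)} .
\end{equation}
If $i\in\overline{E_W}$, then a nonzero multiple of $\alpha_i$ is constant on $W$. As $W$ is connected and $G$ has finitely many elements of each finite order, $\alpha_i$ itself is constant on $W$.

Let $e_i$ $(i\in E)$ be anticommuting variables of degree one, and let $e_S$ be the monomial of $S$. We use the following two theorems.

\begin{lemma}
\label{lem:classical}
Let $N$ be a real vector space of dimension $k$, and let $\beta_i$ $(i\in I)$ be nonzero vectors spanning $N^*$. Put $\mu=\sum(-1)^{\#S}$, summed over the spanning subsets $S\subset I$.
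\begin{itemize}
\item[(1)] \textup{(Folkman \cite{folk})} The complex with basis $\{e_S\mid S\text{ spanning}\}$ and differential given by multiplication by $\sum_i e_i$ has cohomology only in degree $k$. Its dimension there is $(-1)^k\mu=|\mu|$.
\item[(2)] \textup{(Greene--Zaslavsky \cite{grz})} If $\ell\in N^*$ lies in the span of no non-spanning subset, then exactly $|\mu|$ chambers $C$ of the arrangement $\{\ker\beta_i\}$ satisfy $\ell>0$ on $\overline C\sm\{0\}$.
\end{itemize}
\end{lemma}

We write $C_W$ for the complex in (1) associated with $(\alpha_i)_{i\in E_W}$.

\subsection{The Mayer--Vietoris complex}

Given cochain complexes $Q_S$ with compatible restriction maps $Q_S\to Q_{S\cup\{i\}}$, let $\Tot_S Q_S=\bigoplus_S e_S\otimes Q_S$. Its differential is the internal one, with the usual sign, plus $\sum_i\partial_i$. Here $\partial_i$ is restriction followed by multiplication by $e_i$, so the $\partial_i$ anticommute.

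The sequence of sheaves $0\to\R_\M\to\R_X\to\bigoplus_i\R_{H_i}\to\bigoplus_{\#S=2}\R_{H_S}\to\cdots$ on $X$, with all terms extended by zero, is exact on stalks. Passing to de Rham resolutions gives
\begin{equation}
\label{eq:mv}
H^*_c(\M)\simeq H^*\bigl(\Tot_S\Omega^*_c(H_S)\bigr).
\end{equation}
For $B\subset E$, put $\M_B=X\sm\bigcup_{i\in B}H_i$. The map $H_c^*(\M)\to H_c^*(\M_B)$ is induced by the projection onto the summands with $S\subset B$.

\section{Perfect Morse functions for non-compact groups}
\label{sec:morse}

In this section $q>0$. Except in the statement of Theorem \ref{thm:morse}, the arrangement is reduced. Write $G=\R\times\R^{q-1}\times(S^1)^p$, and correspondingly
\[
X=V\times Y\times T\ni(v,y,\theta),\qquad V=\R^r .
\]
Each layer is a product $W=V_W\times Y_W\times T_W$. Here $V_W$ and $Y_W$ are affine subspaces, $\dim V_W=r-r_W$, and $T_W$ is a coset of a subtorus of dimension $p(r-r_W)$. The role of non-compactness is that $W'\subsetneq W$ implies $V_{W'}\subsetneq V_W$.

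\subsection{Betti numbers}

The next proposition is essentially contained in \cite[\S7]{lty} and \cite[\S4]{bpp}. We include a short proof of the form we need. Related splittings appear in \cite{mp, pet}.

\begin{proposition}
\label{prop:betti}
We have $P_\M(t)=\Pi(t)$. Moreover, the restriction map $\bigoplus_B H^*(\M_B)\to H^*(\M)$, with $B$ ranging over the independent subsets of $E$, is surjective.
\end{proposition}

\begin{proof}
For each layer $W$, choose a compactly supported top form on $V_W\times Y_W$ of integral one, whose support projects to a subset of $V_W$ missing $V_{W'}$ for all layers $W'\subsetneq W$. Let $Z_W$ be the space of its products with invariant forms on $T_W$. Then $Z_W$ maps isomorphically to $H^*_c(W)$, and its elements restrict to zero on all smaller layers.

It follows that $\bigoplus_W C_W\otimes Z_W$ is a subcomplex of $\Tot_S\Omega_c^*(H_S)$. The inclusion is a quasi-isomorphism for each $S$, and hence on the total complex. By \eqref{eq:mv} and Lemma \ref{lem:classical} (1),
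\[
H^*_c(\M)\simeq\bigoplus_W H^{r_W}(C_W)\otimes H^*_c(W).
\]
Poincar\'e duality on $\M$ and on $W$, together with \eqref{eq:Pilayers}, gives $P_\M=\Pi$.

Since $C_W$ starts in degree $r_W$, the space $H^{r_W}(C_W)$ is a subspace of the span of the $e_B$, with $B$ a basis of $E_W$. The same forms $Z_W$ decompose $H^*_c(\M_B)$, and the $W$-component of the map $H_c^*(\M)\to H_c^*(\M_B)$ takes the coefficient of $e_B$. So $H^*_c(\M)\to\bigoplus_BH_c^*(\M_B)$ is injective. The second assertion is the dual statement.
\end{proof}

\subsection{The local model}
\label{subsec:local}

Let $N$, $k$, $\beta_i$ and $\mu$ be as in Lemma \ref{lem:classical}. For $u=(u_1,\dots,u_g)\in N^g$ we have $\beta_i(u)\in\R^g$. On $U=\{u\mid\beta_i(u)\neq0\text{ for all }i\}$ define
\[
\Phi(u)=d\Bigl(\sum_i\log|\beta_i(u)|\Bigr)=\sum_i\beta_i\otimes\frac{\beta_i(u)}{|\beta_i(u)|^2}\in N^*\otimes\R^g .
\]
Note that $\Phi(u/s)=s\Phi(u)$ for $s>0$. Call $\ell\in N^*\otimes\R^g$ \emph{generic} if it lies in no subspace $\operatorname{span}(\beta_i\mid i\in J)\otimes\R^g$ with $J$ non-spanning. Call it \emph{good} if it is generic and the function $\ell(u)-\sum_i\log|\beta_i(u)|$ has exactly $|\mu|$ critical points on $U$, all nondegenerate of index $(g-1)k$.

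\begin{lemma}
\label{lem:local}
\begin{itemize}
\item[(1)] If $\Phi(u^{(n)})$ converges to a generic $\ell$, then a subsequence of $u^{(n)}$ converges in $U$.
\item[(2)] If $\ell=(\ell_1,0,\dots,0)$ is generic, then all covectors sufficiently close to $\ell$ are good.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $k>0$, and we pass to subsequences freely.

(1) Put $s_n=\min_i|\beta_i(u^{(n)})|$, and suppose that $s_n\to0$. We may assume that $\beta_i(u^{(n)}/s_n)$ converges for $i$ in a non-empty set $J$ and tends to infinity for $i\notin J$. The limits are nonzero. Since a linear map has closed image, they equal $\beta_i(u)$ for a single $u\in N^g$. Then
\[
s_n\Phi(u^{(n)})=\Phi(u^{(n)}/s_n)\longrightarrow\sum_{i\in J}\beta_i\otimes\frac{\beta_i(u)}{|\beta_i(u)|^2}.
\]
The left-hand side tends to $0$, while the limit takes the value $\#J>0$ on $u$. This contradiction shows that $s_n$ is bounded away from $0$.

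Now we may assume that $\beta_i(u^{(n)})$ converges to a nonzero vector for $i$ in a set $J'$ and tends to infinity otherwise. Then $\ell\in\operatorname{span}(\beta_i\mid i\in J')\otimes\R^g$. So $J'$ is spanning, and $u^{(n)}$ converges in $U$.

(2) Suppose $\Phi(u)=\ell$. For $j\geq2$, evaluating the $j$-th component on $u_j$ gives $\sum_i\beta_i(u_j)^2/|\beta_i(u)|^2=0$, and so $u_j=0$. Hence the critical points are the points $(u_1,0,\dots,0)$ with $u_1$ critical for $\ell_1-\sum_i\log|\beta_i|$ on a chamber $C\subset N$. This function is strictly convex on $C$. If it has a critical point, then $\ell_1=\sum_i\beta_i/\beta_i(u_1)$ is positive on $\overline C\sm\{0\}$. Conversely, such positivity makes it proper and bounded below on $C$. By Lemma \ref{lem:classical} (2) there are $|\mu|$ critical points.

At each of them the Hessian is $Q(\xi_1)-\sum_{j\geq2}Q(\xi_j)$, where $Q=\sum_i\beta_i^2/\beta_i(u_1)^2$ is positive definite. So $\ell$ is good. Under a small change of $\ell$, these critical points persist by the inverse function theorem, and no others appear by (1).
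\end{proof}

\subsection{A function adapted to the layers}
\label{subsec:adapted}

Let $z$ be a point of a layer $W$. Choose a complement $N\subset\R^r$ of $\bigcap_{i\in E_W}\ker\alpha_i$. Near $z$ there are affine coordinates $(w,u)$, centered at $z$, with $w$ tangent to $W$ and $u\in N^g$, such that $\alpha_i-c_i=\alpha_i(u)$ for $i\in E_W$. The first component $u_1$ lies along $V$. We apply \S\ref{subsec:local} to the forms $\beta_i=\alpha_i|_N$ for $i\in E_W$.

\begin{lemma}
\label{lem:h}
There is a smooth function $h$ on $X$ such that:
\begin{itemize}
\item[(a)] $h=|v-v_0|^2+\delta|y|^2+h_1$, where $v_0\in V$, $\delta>0$, and $h_1$ and $dh_1$ are bounded;
\item[(b)] on each layer $W$, the restriction of $h$ is a Morse function with Morse polynomial $(1+t)^{p(r-r_W)}$;
\item[(c)] a critical point $z$ of $h|_W$ lies on no $H_i$ with $i\notin E_W$, and the covector $\partial_uh(z)$ is good.
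\end{itemize}
\end{lemma}

\begin{proof}
The projections of the $H_i$ to $V$ are affine hyperplanes. Let $\mathcal L$ be the finite set of their non-empty intersections, including $V$. The orthogonal projections onto distinct members of $\mathcal L$ are distinct affine maps. So we can choose $v_0$ whose projections $v_L\in L$ $(L\in\mathcal L)$ are pairwise distinct. For $L'\subsetneq L$ in $\mathcal L$, this implies
\begin{equation}
\label{eq:generic}
v_L\notin L',\qquad\text{and}\qquad v_{L'}-v_0\ \text{ is not orthogonal to }L .
\end{equation}

Fix $L$. The sets $T_W$ with $V_W=L$ are cosets of one subtorus, so any two are equal or disjoint. Choose a smooth function $\kappa_L$ on $T$ which restricts to a perfect Morse function on each of them. Choose functions $\rho_L$ on $V$ with pairwise disjoint compact supports and with $\rho_L=1$ near $v_L$. Put
\[
h=|v-v_0|^2+\delta|y|^2+\delta\sum_L\rho_L(v)\kappa_L(\theta).
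\]
Then (a) holds.

Let $L=V_W$. At a critical point of $h|_W$, differentiation along $L$ gives $|v-v_L|=O(\delta)$, uniformly in $y$ and $\theta$. For small $\delta$ the point therefore lies where $h=|v-v_0|^2+\delta|y|^2+\delta\kappa_L(\theta)$. So the critical points are the points $(v_L,y_W,\theta)$, with $y_W$ the point of $Y_W$ nearest to $0$ and $\theta$ critical for $\kappa_L|_{T_W}$. This proves (b), and shows that these points do not depend on $\delta$.

If such a point $z$ lies on $H_i$, then by \eqref{eq:generic} the projection of $H_i$ contains $L$. Hence $i\in\overline{E_W}$, so $\alpha_i$ is constant on $W$, and $i\in E_W$. Finally, $\partial_uh(z)=(\ell_1,0,\dots,0)+O(\delta)$, where $\ell_1$ is the restriction of $2\langle v_L-v_0,\cdot\rangle$ to $N$. The second half of \eqref{eq:generic} says that $(\ell_1,0,\dots,0)$ is generic. By Lemma \ref{lem:local} (2), $\partial_uh(z)$ is good for small $\delta$.
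\end{proof}

\subsection{Critical points and minimality}

Fix $h$ as in Lemma \ref{lem:h}. Fix a smooth function $\lambda$ on $G\sm\{0\}$ which equals $\log|x|$ near $0$ and vanishes outside a compact subset of $G$. For $\varepsilon>0$ define
\begin{equation}
\label{eq:f}
f_\varepsilon(z)=h(z)-\varepsilon\sum_{i\in E}\lambda(\alpha_i(z)-c_i),\qquad z\in\M .
\end{equation}

\begin{theorem}
\label{thm:morse}
Let $G$ be a non-compact abelian Lie group with finitely many components, and let $\Gamma$, $\A$ and $\bm c$ be arbitrary. Then $\M$ has a perfect Morse function, and its Morse polynomial is $\Pi(t)$. In particular, $\M$ is minimal. For a reduced arrangement, $f_\varepsilon$ is such a function for all small $\varepsilon>0$.
\end{theorem}

\begin{proof}
By \S\ref{subsec:layers} we may assume the arrangement is reduced. The function $\lambda$ is bounded above and tends to $-\infty$ at $0$. With Lemma \ref{lem:h} (a), this shows that $f_\varepsilon$ is proper and bounded below.

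Let $z\in X$, and let $W$ be the smallest layer containing $z$, so that $E_W=\{i\mid z\in H_i\}$. In the coordinates of \S\ref{subsec:adapted},
\[
f_\varepsilon=h_\varepsilon(w,u)-\varepsilon\sum_{i\in E_W}\log|\alpha_i(u)|,
\]
where $h_\varepsilon$ is smooth in $(w,u,\varepsilon)$ near $(0,0,0)$ and equals $h$ at $\varepsilon=0$. After the substitution $u=\varepsilon s$, the equations for a critical point become
\begin{equation}
\label{eq:crit}
\partial_wh_\varepsilon(w,\varepsilon s)=0,\qquad \partial_uh_\varepsilon(w,\varepsilon s)=\Phi(s).
\end{equation}
These make sense also at $\varepsilon=0$.

\emph{Step 1: construction of critical points.} Let $z$ be a critical point of $h|_W$. By Lemma \ref{lem:h} (c), $W$ is the smallest layer containing $z$, and at $\varepsilon=0$ the system \eqref{eq:crit} has exactly $|\mu(W)|$ solutions $(0,s_0)$ with $w=0$. The Jacobian in $(w,s)$ at such a solution is block triangular. Its diagonal blocks $\partial_w^2h(z)$ and $-d\Phi(s_0)$ are invertible. By the implicit function theorem, each solution continues in a locally unique way to small $\varepsilon$, and gives a critical point of $f_\varepsilon$.

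Rescale the $u$-coordinates by $\sqrt\varepsilon$. The Hessian of $f_\varepsilon$ at this point then becomes
\[
\begin{pmatrix}\partial_w^2h(z)+o(1)&O(\sqrt\varepsilon)\\ O(\sqrt\varepsilon)&-d\Phi(s_0)+o(1)\end{pmatrix}.
\]
So the point is nondegenerate, of index $\operatorname{ind}(h|_W,z)+(g-1)r_W$. For small $\varepsilon$, different triples $(W,z,s_0)$ give different points. By Lemma \ref{lem:h} (b) and \eqref{eq:Pilayers}, these points contribute $\Pi(t)$ to the Morse polynomial.

\emph{Step 2: there are no other critical points.} Suppose that $\varepsilon_n\to0$ and that $z_n=(v_n,y_n,\theta_n)$ is a critical point of $f_{\varepsilon_n}$ not obtained in Step 1.

Assume first that $|(v_n,y_n)|\to\infty$. Pass to a subsequence along which $(v_n,y_n)/|(v_n,y_n)|$ converges to some $\xi$, and each $\alpha_i(v_n,y_n)\in\R^q$ is either bounded or tends to infinity. In the first case $\alpha_i(\xi)=0$. In the second case the $i$-th term of \eqref{eq:f} vanishes near $z_n$ for large $n$. Hence $\partial_\xi h(z_n)=\partial_\xi f_{\varepsilon_n}(z_n)=0$. But $\partial_\xi h(z_n)\to\infty$ by Lemma \ref{lem:h} (a), a contradiction.

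We may therefore assume that $z_n\to z\in X$. Let $W$ be the smallest layer containing $z$, and write $z_n=(w_n,\varepsilon_ns_n)$. The first equation in \eqref{eq:crit} shows that $z$ is critical for $h|_W$. The second shows that $\Phi(s_n)\to\partial_uh(z)$, which is generic. By Lemma \ref{lem:local} (1), a subsequence of $s_n$ converges to one of the solutions $s_0$ in Step 1. This contradicts the local uniqueness in Step 1.

Thus for small $\varepsilon$, $f_\varepsilon$ is a Morse function with Morse polynomial $\Pi(t)$. It is perfect by Proposition \ref{prop:betti}. Finally, $\M$ is homotopy equivalent to a CW-complex with one $k$-cell for each critical point of index $k$ (\cite[Theorem 3.5]{mil}).
\end{proof}

\begin{corollary}
The complement of every toric arrangement in $(\C^\times)^r$ is minimal.
\end{corollary}

\begin{remark}
The cellular boundary maps of a minimal complex vanish. So for $\bm c=0$, Theorem \ref{thm:morse} contains both \eqref{eq:lty} and the torsion-freeness proved in \cite[Theorems 7.6 and 7.7]{lty}. It also gives $\dim H_k(\M;\mathcal E)\le b_k(\M)\cdot\operatorname{rank}\mathcal E$ for every local system $\mathcal E$ of vector spaces.
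\end{remark}

\section{Formality for non-compact groups}
\label{sec:formal}

In this section cohomology has complex coefficients. We construct automorphisms of the complex homotopy type of $\M$, and combine them into one that detects the degree.

\subsection{A criterion for formality}

We use homotopy transfer (\cite{kad}, \cite[Chapters 10, 11 and 13]{lov}). The cohomology $H$ of a commutative differential graded algebra (cdga) over $\C$ carries a minimal $C_\infty$-structure $(m_2,m_3,\dots)$, with $m_k$ of degree $2-k$. A zigzag of quasi-isomorphisms yields a $C_\infty$-isomorphism of these structures, whose linear part is the induced map on cohomology. The cdga is formal if and only if its structure is isomorphic to one with $m_k=0$ for $k\geq3$.

Call a degree-preserving operator on a finite-dimensional graded vector space \emph{pure} if $2^d$ is its only eigenvalue in degree $d$, for each $d$. Purity passes to sums, tensor products, invariant subspaces, quotients and extensions. The following is a standard variant of Sullivan's criterion (\cite[\S12]{sul}; compare \cite{dh}).

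\begin{lemma}
\label{lem:criterion}
Suppose that $H$ is finite-dimensional and has a $C_\infty$-automorphism $\psi=(\psi_1,\psi_2,\dots)$ with $\psi_1$ pure. Then the cdga is formal.
\end{lemma}

\begin{proof}
Let $k\geq2$, and assume $\psi_j=0$ for $1<j<k$. Let $f\colon H^{\otimes k}\to H$ be a map of degree $1-k$ vanishing on shuffles. Transport the structure and $\psi$ along the isotopy whose only components are the identity and $f$. This keeps $\psi_j$ for $j<k$, and adds $f\circ\psi_1^{\otimes k}-\psi_1\circ f$ to $\psi_k$. As an operator in $f$, this expression has eigenvalues of the form $2^d-2^{d+1-k}\neq0$. So we can arrange that $\psi_k=0$.

The successive isotopies converge arity by arity, so we may assume $\psi=\psi_1$. Then $\psi_1\circ m_k=m_k\circ\psi_1^{\otimes k}$. Comparing eigenvalues gives $m_k=0$ for $k\neq2$.
\end{proof}

\subsection{Weights from a complex factor}

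Let the arrangement be reduced, and suppose $G=G_1\times D$ with $D=\C^\times$ or $D=\C$. Then $X=G_1^r\times D^r$ and $H_i=H_i^1\times H_i^D$. For $I\subset E$ put
\[
O_I=G_1^r\sm\bigcup_{i\notin I}H_i^1,\qquad U_I=D^r\sm\bigcup_{i\in I}H_i^D .
\]
A point avoids $H_i$ exactly when it avoids $H^1_i$ or $H_i^D$. Hence the open sets $O_I\times U_I$ cover $\M$. Their finite intersections have the form $O_I\times U_{I'}$.

Each $U_I$ is the complement of a toric or hyperplane arrangement. Let $L^k(U_I)$ be the space of holomorphic $k$-forms with logarithmic poles on a normal crossing compactification. By Deligne \cite[\S3.2]{del}, these forms are closed, they form an algebra that is functorial for algebraic maps, and $L^k(U_I)$ maps isomorphically onto the Hodge subspace $F^kH^k(U_I)$. Since $H^k(U_I)$ is of type $(k,k)$ (\cite{bri, dup-pur}), we have $L^*(U_I)\simeq H^*(U_I)$. Therefore the inclusions
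\[
\Omega^*(O_I)\otimes L^*(U_{I'})\subset\Omega^*(O_I\times U_{I'})
\]
are quasi-isomorphisms, compatible with restriction.

The left-hand sides thus form a cosimplicial cdga over the \v Cech nerve of the cover. Apply the Thom--Whitney functor \cite{nav}, which turns a cosimplicial cdga into a cdga naturally quasi-isomorphic to its total complex. We obtain a cdga joined to $\Omega^*(\M;\C)$ by a natural zigzag of quasi-isomorphisms. It has a second grading, by the degree in $L^*$, which we call the \emph{$D$-weight}. For $s\in\C^\times$, multiplication by $s^w$ in weight $w$ is a cdga automorphism. Let $\phi_D(s)$ be the induced ring automorphism of $H^*(\M)$. By construction, it is the linear part of a $C_\infty$-automorphism.

These automorphisms are natural in the following sense. Let $(\Gamma',\A',\bm c')$ be another reduced arrangement, indexed by a subset $E'\subset E$. Let $\sigma\colon\Gamma'\to\Gamma$ be a homomorphism, and suppose $\sigma(\alpha'_i)=\alpha_i$ and $c_i'=c_i$ for $i\in E'$. The induced map $\M\to\M'$ sends $O_I\times U_I$ into $O'_{I\cap E'}\times U'_{I\cap E'}$ by a product map, which is algebraic on the second factor. Hence $H^*(\M')\to H^*(\M)$ commutes with $\phi_D(s)$.

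\begin{lemma}
\label{lem:rankone}
Let $r=1$.
\begin{itemize}
\item[(1)] If $E=\emptyset$, the $D$-weight on $H^*(G)=H^*(G_1)\otimes H^*(D)$ is the degree in the second factor.
\item[(2)] If $\#E=1$, the cokernel of $H^*(G)\to H^*(\M)$ lies in degree $g-1$ and has $D$-weight one.
\end{itemize}
\end{lemma}

\begin{proof}
In (1) the cover consists of the single set $G_1\times D$. In (2), $\M$ is the complement of a finite set in $G$, which gives the degree. Only the weights $0$ and $1$ occur, because $\dim_\C D=1$. The weight zero part of the model is the \v Cech--de Rham complex of the cover $\{G_1\sm H_i^1,\,G_1\}$ of $G_1$. Its cohomology is $H^*(G_1)$, which comes from $H^*(G)$.
\end{proof}

\subsection{Combining the weights}

\begin{theorem}
\label{thm:formal}
Let $G$ be a non-compact abelian Lie group with finitely many components, and let $\Gamma$, $\A$ and $\bm c$ be arbitrary. Then $\M$ is formal.
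\end{theorem}

\begin{proof}
We may assume the arrangement is reduced. If $G=\R$, the components of $\M$ are convex. So let $g\geq2$, in which case $\M$ is connected. For $1\le j\le p$, let $D_j\simeq\C^\times$ be the product of the first line and the $j$-th circle of $G$. If $q\geq2$, let $D_0\simeq\C$ be the product of the first two lines. Put
\[
\psi_1=\phi_{D_1}(2)\circ\cdots\circ\phi_{D_p}(2)\circ\phi_{D_0}(2^{q-1}),
\]
omitting the last factor if $q=1$. This is a natural ring automorphism, and it is the linear part of a $C_\infty$-automorphism. We show that it is pure.

By Lemma \ref{lem:rankone} (1), the class of the $j$-th circle in $H^1(G)$ has weight one for $D_j$ and weight zero for the other factors. So $\psi_1$ is pure on $H^*(G)$. On the cokernel in Lemma \ref{lem:rankone} (2), it acts by $2^p\cdot2^{q-1}=2^{g-1}$. Hence $\psi_1$ is pure whenever $r=1$ and $\#E\le1$.

Next let $B\subset E$ be independent. There are an integer $a>0$ and an injection $\sigma\colon\Gamma\to\Z^r$ which sends the $\alpha_i$ $(i\in B)$ to $a$ times distinct standard basis vectors. It induces a finite covering
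\[
\widetilde\M_B=\prod_{i\in B}\{x\in G\mid ax\neq c_i\}\times G^{r-\#B}\longrightarrow\M_B .
\]
By the K\"unneth formula and naturality for the projections, $\psi_1$ is pure on $H^*(\widetilde\M_B)$. It is then pure on the invariant subspace $H^*(\M_B)$. By Proposition \ref{prop:betti}, it is pure on $H^*(\M)$.

Lemma \ref{lem:criterion} shows that $\M$ is formal over $\C$. For connected spaces with finite Betti numbers, formality over $\C$ implies formality over $\Q$ (\cite[\S6]{hs}).
\end{proof}

\begin{remark}
By Theorem \ref{thm:formal}, the presentation of the cohomology ring in \cite{bpp} determines the rational homotopy type of $\M$.
\end{remark}

\section{Poincar\'e polynomials for compact groups}
\label{sec:compact}

In this section $G=(S^1)^p$ with $p\geq1$. We show that $P_\M$ is still linear in the numbers $\nu(S)$, and we identify the coefficients.

\subsection{Invariant forms}

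Let $\Lambda_S$ be the exterior algebra on $((\Gamma/\langle S\rangle)\otimes\R)^{\oplus p}$, with generators in degree one and zero differential. It depends only on $\overline S$, and it is the algebra of translation-invariant forms on each component of $H_S$. Let $\Fun(\pi_0H_S)$ be the space of locally constant real functions on $H_S$. Invariant forms compute the cohomology of a torus, so \eqref{eq:mv} gives, as in \cite[Theorem 3]{gz},
\begin{equation}
\label{eq:invariant}
H^*_c(\M)\simeq H^*\bigl(\Tot_S\Fun(\pi_0H_S)\otimes\Lambda_S\bigr).
\end{equation}

\begin{definition}
For a flat $K$, put $\mathcal C(K)=\Tot_{J\subset E\sm K}\Lambda_{K\cup J}$ and
\[
R_K(t)=\sum_d\dim H^d(\mathcal C(K))\,t^{p(r-r_K)-d},\qquad
\tau_K=(-1)^{r_K}\sum_{S\subset K}(-1)^{\#S}\nu(S).
\]
\end{definition}

Filtering by $r_{K\cup J}$ and using Lemma \ref{lem:classical} (1) shows that $R_K$ is a polynomial. It depends only on $p$ and the images of the $\alpha_i$ $(i\notin K)$ in $(\Gamma/\langle K\rangle)\otimes\R$. Suppose these images form a unimodular list in a lattice of full rank, so that all intersections in the associated arrangement of subgroups are connected. Then by \eqref{eq:invariant}, $R_K$ is the Poincar\'e polynomial of the complement of that arrangement. If $\bm c=0$, then $\tau_K=T^G_{\A_K}(0,0)$.

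\begin{lemma}
\label{lem:vanish}
The complex $\N=\Tot_S\Fun(\pi_0H_S)$ has no cohomology in degrees below $r_E$.
\end{lemma}

\begin{proof}
We use induction on $\#E$, for all $\Gamma$ and $\bm c$. Suppose that some $\alpha_i$ is not a coloop. The summands with $i\notin S$ form a quotient complex. It is the complex of the deletion, whose rank is $r_E$. The summands with $i\in S$ form the complex of the arrangement induced on $H_i$, shifted up by one degree. Here $H_i$ is empty or a coset of $\Hom(\Gamma/\langle\alpha_i\rangle,G)$, and the induced list has rank at least $r_E-1$. The long exact sequence gives the claim.

Now suppose that $E$ is independent. Since $G$ is divisible, $H_E\ne\emptyset$, and after a translation $\bm c=0$. Put $\Delta_S=(\Gamma/\langle S\rangle)_{\tor}$. Then $\pi_0H_S=\Hom(\Delta_S,G)$, so $\Fun(\pi_0H_S)\otimes\C$ has a basis of characters indexed by $\Delta_S^p$.

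By independence, $\Delta_S\to\Delta_E$ is injective. Its image consists of the classes of those $\gamma\in\Gamma$ for which $\gamma=\sum a_i\alpha_i$ in $\Gamma\otimes\Q$ with $a_i\in\Z$ for all $i\notin S$. So for each $\zeta\in\Delta_E^p$ there is a set $S_\zeta$ such that $\zeta\in\Delta_S^p$ if and only if $S\supset S_\zeta$. Hence $\N\otimes\C$ is the direct sum, over $\zeta$, of the complexes with basis $\{e_S\mid S\supset S_\zeta\}$. Such a complex is acyclic unless $S_\zeta=E$, and in that case it lies in degree $\#E=r_E$.
\end{proof}

\subsection{Convolution formula}

\begin{theorem}
\label{thm:conv}
Let $G=(S^1)^p$ with $p\geq1$, and let $\Gamma$, $\A$ and $\bm c$ be arbitrary. Then $\tau_K\geq0$ for every flat $K$, and
\begin{equation}
\label{eq:conv}
P_\M(t)=\sum_{K}\tau_K\,t^{(p-1)r_K}R_K(t).
\end{equation}
\end{theorem}

\begin{proof}
Both $P_\M$ and $\tau_K$ are additive over the components of $X$. Since $G$ is connected, only a loop can give an $H_i$ that misses a component, and every flat contains all loops. So, as in \S\ref{subsec:layers}, we may assume the arrangement is reduced.

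Say that the summand of $\N$ indexed by $S$ has \emph{type} $\overline S$. For a flat $K$, let $\N_{\le K}$ be the quotient complex formed by the summands with $S\subset K$. Let $\N_K\subset\N_{\le K}$ be the subcomplex formed by the summands of type $K$. Then $\N_K=\bigoplus C_W$, summed over the layers with $\overline{E_W}=K$, so its cohomology lies in degree $r_K$.

The quotient $\N_{\le K}/\N_K$ is filtered by the complexes $\N_{K'}$ with $K'\subsetneq K$, so its cohomology lies in degrees below $r_K$. Apply Lemma \ref{lem:vanish} to $\A_K$. We find that the cohomology of $\N_{\le K}$ lies in degree $r_K$ and is a quotient of $H^{r_K}(\N_K)$. Its dimension is $\tau_K$, by the Euler characteristic. In particular $\tau_K\geq 0$. Choose a space $Z_K\subset\N_K$ of cocycles of degree $r_K$ which maps isomorphically onto $H^{r_K}(\N_{\le K})$.

Let $\N'=\bigoplus_K\bigoplus_{J\subset E\sm K}e_J\otimes Z_K$. On the $K$-th summand, the differential is multiplication by $\sum_{i\notin K}e_i$. Give $e_J\otimes Z_K$ the type $\overline{K\cup J}$, and define $\N'_{\le K}$ and $\N'_K$ by types, as for $\N$. Define
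\[
\Theta\colon\N'\longrightarrow\N,\qquad e_{j_1}\cdots e_{j_k}\otimes z\longmapsto\partial_{j_1}\cdots\partial_{j_k}z .
\]
This map preserves types. It is a chain map, because the $\partial_i$ anticommute and $\sum_{i\in K}\partial_iz=0$ for $z\in Z_K$.

In $\N'_{\le K}$, the summand belonging to a flat $K'\subsetneq K$ is acyclic, and the summand belonging to $K$ is $Z_K$. So $\Theta\colon\N'_{\le K}\to\N_{\le K}$ is a quasi-isomorphism for every $K$. By induction on $r_K$ and the five lemma, so is $\Theta\colon\N'_K\to\N_K$.

Now tensor the part of type $K$ with $\Lambda_K$ on both sides, for every $K$. Since $\Theta$ preserves types, we obtain a chain map
\[
\bigoplus_K\mathcal C(K)\otimes Z_K\longrightarrow\Tot_S\Fun(\pi_0H_S)\otimes\Lambda_S .
\]
Filter both sides by the rank of the type. On the associated graded complexes, the map is the sum of the quasi-isomorphisms $\N'_K\otimes\Lambda_K\to\N_K\otimes\Lambda_K$. So it is a quasi-isomorphism.

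By \eqref{eq:invariant} and Poincar\'e duality, $H^d(\mathcal C(K))\otimes Z_K$ contributes to the Betti number of $\M$ in degree $pr-d-r_K$. This equals $(p-1)r_K+p(r-r_K)-d$, which proves \eqref{eq:conv}.
\end{proof}

\begin{remark}
Formula \eqref{eq:conv} is a topological counterpart of the identity $T^G_\A(x,0)=\sum_KT^G_{\A_K}(0,0)\,T^{\{0\}}_{\A/K}(x,0)$, which is a case of the convolution formulas in \cite{bl} and \cite[Theorem 8.6]{lty}. It also handles $G=F\times(S^1)^p$. Indeed, $\M$ is then a disjoint union, over $\varphi\in\Hom(\Gamma,F)$, of complements over $(S^1)^p$. The one indexed by $\varphi$ uses those $\alpha_i$ for which $\varphi(\alpha_i)$ is the $F$-component of $c_i$.
\end{remark}

\section{Examples: compact tori}
\label{sec:examples}

Here we show that the hypothesis in Theorems \ref{thm:morse} and \ref{thm:formal} cannot be dropped. Throughout this section $\bm c=0$. Until \S\ref{subsec:class}, $G=(\R/\Z)^p$ with $p\geq2$.

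\subsection{Torsion and non-formality}

Let $\Gamma=\Z^r$, and let the $\alpha_i$ be primitive and pairwise non-proportional. Then the $H_i$ are subtori of codimension $p$, and any two meet in codimension $2p$. By duality, $H^k(X,\M;\Z)\simeq H_{pr-k}(\bigcup_iH_i;\Z)$. This group is $0$ for $k<p$ and $\Z^E$ for $k=p$. So $H^k(X)\simeq H^k(\M)$ for $k<p-1$, and with integer coefficients there is an exact sequence
\begin{equation}
\label{eq:low}
0\to H^{p-1}(X)\to H^{p-1}(\M)\to\Z^E\to H^p(X)\to H^p(\M).
\end{equation}
The $i$-th generator of $\Z^E$ maps to the class of $\eta_i=\alpha_i^*(\mathrm{vol}_G)$. The $\eta_i$ satisfy the same linear relations as the powers $\alpha_i^p\in\operatorname{Sym}^p(\Gamma\otimes\R)$. In particular, for $r=2$ any $p+1$ or fewer of them are linearly independent.

\begin{remark}
\label{rem:conic}
In this situation $\tau_K=0$ for the flats of rank one. So by \eqref{eq:conv} and \eqref{eq:low}, the coefficient of $t^{p-1}$ in $R_\emptyset$ is
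\[
\binom{pr}{p-1}+\#E-\dim\operatorname{span}\{\alpha_i^p\mid i\in E\}.
\]
Take $r=3$ and $2p+2$ rational points of the projective plane. The span has dimension $2p+2$ for general points, and $2p+1$ for points on a smooth conic. The matroid is uniform in both cases. Thus $R_K$ is not a matroid invariant.
\end{remark}

For $r=2$, let $x_j,y_j$ $(1\le j\le p)$ be the standard invariant $1$-forms on $X=G\times G$. The vector $(1,i)$ gives the form $\eta=\prod_j(x_j+iy_j)$, where $i$ is an integer.

\begin{example}
\label{ex:torsion}
Let $\A=\{(1,0),(1,2)\}$. The difference of the two classes $\eta$ is divisible by $2$ in $H^p(X;\Z)$. Its half is not in their integer span, since they are linearly independent. By \eqref{eq:low}, $H^p(\M;\Z)$ has $2$-torsion. Torsion over compact complex groups was exhibited earlier in \cite{br}.
\end{example}

\begin{example}
\label{ex:nonformal}
Let $\alpha_i=(1,i)$ for $0\le i\le p$. We claim that $\M$ is not formal. For $p=2$ this goes back to Bezrukavnikov \cite{bez}.

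The form $\eta_i\wedge y_1$ is a polynomial in $i$ of degree at most $p-1$. Hence $\sum_ia_i\eta_i\wedge y_1=0$, where $a_i=(-1)^i\binom pi$. Choose a form $\omega$ on $G\sm\{0\}$ with $d\omega=\mathrm{vol}_G$, and put $\omega_i=\alpha_i^*\omega$. Then $\gamma=\sum_ia_i\omega_i\wedge y_1$ is a closed $p$-form on $\M$.

Let $\Sigma\subset\M$ be the product of a small sphere about $0$ in the first factor $G$ and a circle in the second factor. We take the circle parallel to the first coordinate and free of torsion points, which is possible since $p\geq2$. As the sphere shrinks, the terms of $\int_\Sigma\gamma$ with $i\geq1$ tend to $0$, and the term with $i=0$ tends to $\pm1$ by Stokes' theorem. So $\int_\Sigma\gamma=\pm1$. Since $\Sigma$ bounds in $X$, the class $[\gamma]$ does not come from $X$. By \eqref{eq:low}, all classes of degree less than $p$ do come from $X$. Hence $[\gamma]$ is not a sum of products of classes of positive degree.

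Let $\mathcal B$ be the Sullivan algebra on the $x_j$, the $y_j$, and generators $w_i$ of degree $p-1$ with $dw_i=\eta_i$. It maps to $\Omega^*(\M)$ by $w_i\mapsto\omega_i$. If $\M$ were formal, lifting along the zigzag would give a cdga map $\rho\colon\mathcal B\to H^*(\M)$ inducing the same map on cohomology. Then $[\gamma]=\sum_ia_i\rho(w_i)\rho(y_1)$, a contradiction.
\end{example}

\subsection{Lists with the same $G$-Tutte polynomial}

Pagaria's example \cite{pag} concerns $p=2$. Theorem \ref{thm:conv} gives a single pair of lists that works for every $p\geq2$.

\begin{example}
\label{ex:tutte}
Let $\mathcal G$ be the graph on $\{1,\dots,6\}$ with edges
\[
12,\ 23,\ 34,\ 14,\qquad 35,\ 45,\ 46,\ 36,\qquad 13,\ 15,\ 16 .
\]
The first four edges form a cycle $C$, and the next four form a cycle $C'$. Each of the contractions $\mathcal G/C$ and $\mathcal G/C'$ has three vertices and one loop. Their parallel classes have sizes $(3,3)$ and $(4,1,1)$, respectively. So both have $1$, $6$ and $9$ forests with $0$, $1$ and $2$ edges.

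Let $\Gamma=\{x\in\Z^6\mid\sum x_j=0\}\oplus\Z/131\Z$. For $Z\in\{C,C'\}$, define a list $\A^Z$ by assigning $(\bm e_u-\bm e_v,\gamma_{uv})$ to the edge $uv$. Here $\gamma$ is $0$ on the edges of $Z$, and takes the values $1,2,4,\dots,64$ on the other seven edges. The signed sum of $\gamma$ along any cycle other than $Z$ is nonzero modulo the prime $131$. Therefore $(\Gamma/\langle S\rangle)_{\tor}$ is $\Z/131\Z$ if $S$ is a forest or $S=Z\sqcup J$ with $J$ a forest of $\mathcal G/Z$, and is trivial otherwise. By the count of forests above, $\A^C$ and $\A^{C'}$ have the same $G$-Tutte polynomial, for every group $G$.

The two lists have the same flats and the same polynomials $R_K$. Put $\kappa=131^p-1$. The sets $Z\sqcup J$ affect $\tau_K$ only for flats $K\supset Z$. They add
\begin{itemize}
\item $-\kappa$ for the flat $K=\overline Z$, of rank $3$;
\item $\kappa(1-a)$ for the flat of rank $4$ given by a parallel class of size $a$;
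\item $-\kappa(1-6+9)$ for the flat $K=E$.
\end{itemize}
All other contributions are the same for both lists. Graphs give unimodular lists, so $R_K=(1+t)^p-t^p$ for the flats of rank $4$. By \eqref{eq:conv}, the Poincar\'e polynomial for $\A^C$ minus that for $\A^{C'}$ is
\[
\kappa\,t^{3(p-1)}\Bigl(R_{\overline{C'}}(t)-R_{\overline C}(t)-t^{p-1}\bigl((1+t)^p-t^p\bigr)\Bigr).
\]
Here $R_{\overline C}$ and $R_{\overline{C'}}$ are the Poincar\'e polynomials for the lists $\{(1,0),(0,1)\}$ and $\{(1,0),(0,1),(1,1)\}$. By \eqref{eq:low} they agree in degrees at most $p-1$. Hence the two Betti numbers $b_{4p-4}$ differ by $\kappa\neq0$.
\end{example}

\subsection{Classification of the groups}
\label{subsec:class}

\begin{theorem}
\label{thm:class}
For a connected abelian Lie group $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is non-compact, or $\dim G\le1$.
\item[(ii)] Every $\M(\A;\Gamma,G)$ has a perfect Morse function.
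\item[(iii)] Every $\M(\A;\Gamma,G)$ is minimal.
\item[(iv)] Every $\M(\A;\Gamma,G)$ has torsion-free integral homology.
\item[(v)] Every $\M(\A;\Gamma,G)$ is formal.
\item[(vi)] The Poincar\'e polynomial of $\M(\A;\Gamma,G)$ is determined by $T^G_\A(x,y)$ and the rank of $\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
We always have (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). If (i) fails, then $G=(S^1)^p$ with $p\geq2$. Examples \ref{ex:torsion}, \ref{ex:nonformal} and \ref{ex:tutte} then show that (iv), (v) and (vi) fail.

Assume (i). Note that $r_E$ is the degree of $T^G_\A$ in $x$, so that $T_\A^G$ and $r$ determine $\chi^G_\A(t)=(-1)^{r_E}t^{r-r_E}T^G_\A(1-t,0)$. If $G$ is non-compact, then (ii), (v) and (vi) follow from Theorem \ref{thm:morse}, Theorem \ref{thm:formal} and \eqref{eq:lty}. If $G$ is trivial, then $\M$ consists of $\chi^G_\A(1)\le 1$ points.

Finally let $G=S^1$. Write $\Gamma=\Gamma'\oplus\Z^{r-r_E}$, where $\Gamma'$ contains $\A$. The components of $\M(\A;\Gamma',S^1)$ are images of the bounded chambers of periodic hyperplane arrangements, so they are open convex polytopes. Their number is the Euler characteristic, which is $T^G_\A(1,0)$ by \cite[Theorem 5.2]{lty}. Thus $\M(\A;\Gamma,S^1)$ is a disjoint union of $T^G_\A(1,0)$ copies of $\R^{r_E}\times(S^1)^{r-r_E}$. This gives (ii), (v) and (vi).
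\end{proof}

\end{document}
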